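\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\km}{\kappa_{\max}}

\begin{document}

\title[Evolution of starshaped hypersurfaces: a short proof]{Evolution of starshaped hypersurfaces: a short proof by comparison with the support function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Fardoun and Regbaoui on global existence and exponential convergence for starshaped hypersurfaces moving with normal speed $1/F-f$. A single linear operator compares both the speed and the largest principal curvature with the support function, and no separate gradient estimate is needed.
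\end{abstract}

\maketitle

\section{Introduction}

Let $M_0\subset\R^{n+1}$, $n\ge2$, be the radial graph of a smooth positive function $\rho_0$ on the unit sphere, parametrized by
\begin{equation}\label{X0}
X_0(x)=\rho_0(x)x,\qquad x\in\Sn .
\end{equation}
We call such hypersurfaces starshaped, and we call an embedding of $\Sn$ starshaped if its image is. The subject of this paper is the flow
\begin{equation}\label{flow}
\partial_tX=\Bigl(\frac1{F(\kappa)}-f(X)\Bigr)\nu,\qquad X(0,\cdot)=X_0,
\end{equation}
where $\nu$ is the outer unit normal and $\kappa=(\kappa_1,\dots,\kappa_n)$ are the principal curvatures of $M_t=X(t,\Sn)$.

Throughout, $\Gamma\subset\R^n$ is an open convex symmetric cone with vertex at $0$ containing the positive cone. A hypersurface or an embedding is \emph{admissible} if $\kappa\in\Gamma$ at each of its points. The curvature function $F\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ is symmetric, is positive on $\Gamma$, and satisfies
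\begin{gather}
\partial F/\partial\kappa_i>0\ \text{ on }\Gamma,\quad i=1,\dots,n,\label{mon}\\
F\text{ is homogeneous of degree }k>0,\qquad F|_{\partial\Gamma}=0,\label{hom}\\
\log F\text{ is concave},\label{conc}\\
F(1,\dots,1)=1.\label{norm}
\end{gather}
The normalized elementary symmetric functions and their positive powers are the standard examples. The prescribed function $f\in C^\infty(\R^{n+1}\setminus\{0\})$ is positive and satisfies, for some $0<r_1\le r_2$ and all $y\in\Sn$,
\begin{gather}
\frac{\partial}{\partial\rho}\bigl(\rho^{-k}f(\rho y)\bigr)>0\quad\text{for }\rho>0,\label{fmon}\\
f(r_1y)\le r_1^k,\qquad f(r_2y)\ge r_2^k.\label{fbar}
\end{gather}
We set
$$R_1=\min(r_1,\min\rho_0),\qquad R_2=\max(r_2,\max\rho_0),\qquad A=\{Y: R_1\le|Y|\le R_2\}.$$

For $f\equiv0$ and $k=1$, C.~Gerhardt \cite{G90} and J.~Urbas \cite{U} proved that the flow exists for all time and becomes round after rescaling. Under conditions of the type \eqref{fmon}--\eqref{fbar}, L.~Caffarelli, L.~Nirenberg and J.~Spruck \cite{CNS4} solved the stationary equation
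\begin{equation}\label{stat}
\frac1{F(\kappa(X))}=f(X)
\end{equation}
by elliptic methods. Other flows have been applied to prescribed curvature equations by C.~Gerhardt \cite{G06,G08} and by S.~Ding and G.~Li \cite{DL}. The flow \eqref{flow} itself was treated by A.~Fardoun and R.~Regbaoui \cite{FR}. The two theorems and the corollary below are theirs, and our purpose is to prove them more simply. We begin with degrees $k\le1$.

\begin{theo}\label{T1}
Assume \eqref{mon}--\eqref{fbar} with $0<k\le1$. Let $X_0$ be an admissible embedding of the form \eqref{X0} with
\begin{equation}\label{init1}
\frac1{F(\kappa(X_0))}-f(X_0)\ge0 .
\end{equation}
Then exactly one smooth family of admissible starshaped embeddings $X(t,\cdot)$, $0\le t<+\infty$, solves \eqref{flow}. There is a smooth admissible starshaped embedding $X_\infty$ solving \eqref{stat} such that, for all $m\in\mathbb N$ and $t\ge0$,
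\begin{equation}\label{rate}
\|X(t,\cdot)-X_\infty\|_{C^m(\Sn,\R^{n+1})}\le C_me^{-\lambda_mt}.
\end{equation}
The constants $C_m,\lambda_m>0$ are determined by $m,f,F,r_1,r_2$ and $X_0$.
\end{theo}

\begin{rem}\label{sphere}
By \eqref{fbar}, the sphere $X_0(x)=r_1x$ satisfies \eqref{init1}.
\end{rem}

Starting from this sphere, one solves the stationary problem.

\begin{cor}\label{C1}
Assume \eqref{mon}--\eqref{fbar}, with any $k>0$. Then exactly one admissible starshaped hypersurface satisfies \eqref{stat}.
\end{cor}

For $k>1$ the initial speed is required to be nonpositive and not too large.

\begin{theo}\label{T2}
Assume \eqref{mon}--\eqref{fbar} with $k>1$. Let $X_0$ be an admissible embedding of the form \eqref{X0} with
\begin{equation}\label{init2}
0\le-\Bigl(\frac1{F(\kappa(X_0))}-f(X_0)\Bigr)\frac{|\bn X_0|}{|X_0|}\le\frac{kR_1}{(k+1)R_2}\min_Af .
\end{equation}
Then all the conclusions of Theorem \ref{T1} hold.
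\end{theo}

\begin{rem}
Here $\bn$ is the connection of the round sphere, and $|\bn X_0|=(\rho_0^2+|\bn\rho_0|^2)^{1/2}$ is the operator norm. The Hilbert--Schmidt norm is larger, so that reading of \eqref{init2} is covered too. In both theorems the proof gives an explicit $\lambda_m$ independent of $m$.
\end{rem}

Let us describe the proof. Write $s=1/F-f$ for the speed, $u=\langle X,\nu\rangle$ for the support function, $\km$ for the largest principal curvature, and $L$ for the linearization of the flow. Under the hypotheses of either theorem we shall find constants $\delta>0$ and $B$ with
$$Ls=0,\qquad Lu\ge\delta,\qquad L\km\le B .$$
The linear maximum principle then gives $|s|\le\Lambda e^{-\lambda t}u$ and $\km\le Nu$. The first inequality bounds $F$ from below, and hence $\km$. The second therefore bounds $u$ from below, which is the gradient estimate.

In \cite{FR}, the speed, the gradient and the curvature require three separate computations, two on the sphere and one in a local graph. Here the gradient computation disappears, no quotient or logarithm is differentiated, and one argument covers all $k$. As in \cite{FR}, the passage from $C^2$ to $C^\infty$ bounds rests on classical parabolic theory.

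Several ingredients are borrowed. The ratio $\km/u$ goes back to \cite{CNS4}. Both $\km/u$ and $s/u$ are estimated in \cite{FR}, where the role of the inequalities $(1-k)s\ge0$ and $(k+1)/F\ge f$ was also found. For flows without forcing term, the linear equation of the support function was exploited by K.~Smoczyk \cite{S} and by G.~Huisken and T.~Ilmanen \cite{HI}. The closest work in method is that of B.~Andrews, M.~Langford and J.~McCoy \cite{ALM}, who treat curvature as a subsolution of the linearized flow and compare it with a positive solution. What we add is the use of $u$ as a strict supersolution that absorbs the forcing term, and the observation that the resulting curvature bound contains the gradient bound.

\section{Preliminaries}

This section collects the standard facts that we use. The cone $\Gamma$ does not contain $0$, since $F$ is positive on it and homogeneous of positive degree. Being convex, it meets the diagonal only in the positive ray. Averaging over permutations, we get
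\begin{equation}\label{trace}
\kappa_1+\dots+\kappa_n>0\quad\text{on }\Gamma .
\end{equation}
As a function of a symmetric matrix with eigenvalues in $\Gamma$, $F$ is smooth and increasing, its domain is convex, and $\log F$ is concave. At a diagonal matrix its derivative is diagonal, with entries $\partial F/\partial\kappa_i$ (see \cite{CNS3} and \cite[Chapter 2]{G06}). Hence
$$\Phi:=1/F=\exp(-\log F)$$
is a decreasing convex function of the matrix. We put $a_i=-\partial\Phi/\partial\kappa_i>0$. Euler's relation reads
\begin{equation}\label{euler}
\sum_ia_i\kappa_i=k\Phi .
\end{equation}

Let $\sigma$ be the round metric. The radial graph of $\rho:\Sn\to(0,+\infty)$ has, with $W=(\rho^2+|\bn\rho|^2)^{1/2}$, the following normal, support function, metric and second fundamental form at the point $\rho(y)y$:
\begin{equation}\label{graph}
\begin{gathered}
\nu=\frac{\rho y-\bn\rho}W,\qquad u=\frac{\rho^2}W,\qquad g=\rho^2\sigma+d\rho\otimes d\rho,\\
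h=\frac{\rho^2\sigma+2\,d\rho\otimes d\rho-\rho\bn^2\rho}W .
\end{gathered}
\end{equation}
A family of starshaped embeddings can be written uniquely as $X=\rho(t,\varphi)\varphi$, where $\varphi(t,\cdot)=X/|X|$ is a diffeomorphism of $\Sn$. Then
$$\partial_tX=\bigl(\partial_t\rho+\langle\bn\rho,\partial_t\varphi\rangle\bigr)\varphi+\rho\,\partial_t\varphi .$$
Compare this with $s\nu$, where $s=\Phi-f$, first orthogonally to $\varphi$ and then along $\varphi$. We find that \eqref{flow} is equivalent to the pair of problems
\begin{gather}
\partial_t\rho=\frac{W}{\rho}\,s=\frac{\rho s}u,\qquad\rho(0,\cdot)=\rho_0,\label{scalar}\\
\partial_t\varphi=Z(t,\varphi),\qquad\varphi(0,\cdot)=\mathrm{id},\qquad\text{where } Z=-W^{-2}\,\partial_t\rho\,\bn\rho .\label{ode}
\end{gather}
The first involves only $\rho$. The second is an ordinary differential equation on a compact manifold, and it defines a unique family of diffeomorphisms for as long as $\rho$ exists. To \eqref{scalar} we apply the following classical result.

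\begin{theo}\label{classical}
Let $\mathcal U$ be an open set of $2$-jets $(y,z,p,q)$ of functions on $\Sn$, and let $\mathcal G\in C^\infty(\mathcal U)$ have $\partial\mathcal G/\partial q$ positive definite. Suppose that for each fixed $(y,z,p)$ the section of $\mathcal U$ is convex and $\mathcal G$ is a convex function of $q$ on it. Let $\rho_0\in C^\infty(\Sn)$ have its jets in $\mathcal U$.
\begin{enumerate}
\item[(i)] The problem $\partial_t\rho=\mathcal G(y,\rho,\bn\rho,\bn^2\rho)$, $\rho(0,\cdot)=\rho_0$, has a unique smooth solution with jets in $\mathcal U$, on a maximal interval $[0,T)$ with $T>0$.
\item[(ii)] If these jets stay in a compact subset of $\mathcal U$, then $T=+\infty$ and $\sup_t\|\rho(t,\cdot)\|_{C^m}<+\infty$ for every $m$.
\end{enumerate}
\end{theo}

Part (i) is short time existence and uniqueness \cite[Chapter 2]{G06}. Part (ii) is Krylov's interior $C^{2,\alpha}$ estimate for concave uniformly parabolic equations (\cite[Section 5.5]{K}; see also the statement in \cite[Theorem 4]{A}), applied to $-\rho$ and followed by the Schauder estimates \cite{Li} and by (i). Krylov's estimate is used on coordinate cylinders of a fixed small size. On each of them the jets lie in one of finitely many compact convex subsets of $\mathcal U$, because the bounds on $\partial_t\rho$ and $\bn^2\rho$ make $(\rho,\bn\rho)$ uniformly continuous.

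By \eqref{graph}, $h$ is a decreasing affine function of $\bn^2\rho$. Since $\Phi$ is decreasing and convex, Theorem \ref{classical} applies to \eqref{scalar}, with $\mathcal U$ the set of jets for which $\rho>0$ and $\kappa\in\Gamma$. From now on $X$ denotes the resulting maximal admissible starshaped solution of \eqref{flow}, defined on $[0,T)$.

We compute in the parametrization \eqref{flow}, with the connection $\nabla$ of the induced metric. Euclidean derivatives are denoted by $D$, and $f_\nu=\langle Df,\nu\rangle$. Any motion $\partial_tX=s\nu$ satisfies (see \cite[Chapter 2]{G06})
\begin{equation}\label{var}
\partial_t\nu=-\nabla s,\qquad\partial_th_i^j=-\nabla_i\nabla^js-s\,h_i^lh_l^j .
\end{equation}
At the point under consideration we always choose an orthonormal basis $e_1,\dots,e_n$ of principal directions. The tensor $\nabla h$ is totally symmetric by the Codazzi equations, and commuting derivatives with the Gauss equation gives Simons' identity
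\begin{equation}\label{simons}
\nabla_{11}h_{ii}=\nabla_{ii}h_{11}+\kappa_i^2\kappa_1-\kappa_i\kappa_1^2 .
\end{equation}
The linearization of the flow is the operator
\begin{equation}\label{L}
Lw=\partial_tw-\sum_ia_i\bigl(\nabla_{ii}w+\kappa_i^2w\bigr)+f_\nu w .
\end{equation}
It is parabolic with smooth coefficients, since the $a_i$ are the diagonal entries of the smooth tensor $-\partial\Phi/\partial h_{ij}$.

\section{$C^0$-estimates and exponential decay}

We first confine the flow to the annulus $A$, by the usual comparison with spheres.

\begin{prop}\label{P0}
We have $R_1\le\rho\le R_2$ on $[0,T)\times\Sn$. In particular $0<u\le R_2$.
\end{prop}

\begin{proof}
By \eqref{fmon} and \eqref{fbar}, $f(Y)>|Y|^k$ for $|Y|>r_2$ and $f(Y)<|Y|^k$ for $|Y|<r_1$. Let $T'<T$, and suppose that the maximum of $\rho$ on $[0,T']\times\Sn$ exceeds $R_2$. It is then attained at a positive time, at a point where $\bn\rho=0$ and $\bn^2\rho\le0$. There $\kappa_i\ge1/\rho$ by \eqref{graph}, so
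$$0\le\partial_t\rho=\Phi-f\le\rho^k-f<0,$$
which is absurd. At a minimum smaller than $R_1$ all these inequalities are reversed.
\end{proof}

We now fix the constants
$$\delta=\min_{Y\in A}\bigl(\langle Y,Df(Y)\rangle-kf(Y)\bigr),\qquad\lambda=\frac\delta{R_2},\qquad\mu=\frac{k\min_Af}{(k+1)R_2},\qquad\Lambda=\max_{t=0}\frac{|s|}u .$$
Note that $\delta>0$ by \eqref{fmon}. The hypotheses on the initial speed will be used only through the condition
\begin{equation}\label{H}
(1-k)s\ge0\quad\text{and}\quad s+\mu u\ge0\qquad\text{at }t=0 .
\end{equation}
In Theorem \ref{T1} it holds because $k\le1$ and $s\ge0$ at $t=0$. In Theorem \ref{T2} it holds because $k>1$ and, by \eqref{graph} and \eqref{init2},
$$0\le-\frac su=-\frac s{\rho_0}\,\frac{|\bn X_0|}{|X_0|}\le\frac{\mu R_1}{\rho_0}\le\mu\qquad\text{at }t=0 .$$

\begin{prop}\label{P1}
If \eqref{H} holds, then on $[0,T)\times\Sn$
\begin{equation}\label{decay}
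Lu\ge\delta,\qquad|s|\le\Lambda e^{-\lambda t}u,\qquad s+k\Phi\ge0 .
\end{equation}
\end{prop}

The proof uses two lemmas. The first computes the effect of $L$ on the speed and on the support function.

\begin{lem}\label{Lsu}
We have $Ls=0$ and $Lu=\langle X,Df\rangle-kf+(1-k)s$.
\end{lem}

\begin{proof}
By \eqref{var}, $\partial_t\Phi=\sum_ia_i(\nabla_{ii}s+\kappa_i^2s)$. Also $\partial_t(f\circ X)=f_\nu s$. Subtracting gives $Ls=0$.

Next, $\nabla_iu=\sum_jh_{ij}\langle X,e_j\rangle$. Differentiating again and using the Codazzi equations,
$$\nabla_{ii}u+\kappa_i^2u=\langle X,\nabla h_{ii}\rangle+\kappa_i .$$
Since $\nabla\Phi=-\sum_ia_i\nabla h_{ii}$, we get from \eqref{euler}
$$\sum_ia_i(\nabla_{ii}u+\kappa_i^2u)=-\langle X,\nabla\Phi\rangle+k\Phi .$$
By \eqref{var}, $\partial_tu=s-\langle X,\nabla\Phi\rangle+\langle X,\nabla f\rangle$. Therefore
$$Lu=s-k\Phi+\langle X,\nabla f\rangle+f_\nu u=s-k(s+f)+\langle X,Df\rangle .\qedhere$$
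\end{proof}

The second is the weak maximum principle, in a form that also applies to eigenvalues. We call a continuous function $z$ on $[0,T)\times\Sn$ a \emph{supersolution} if near each point with $t>0$ there is a smooth function $\tilde z\ge z$ such that $\tilde z=z$ and $L\tilde z\ge0$ at that point. Every smooth $z$ with $Lz\ge0$ is a supersolution.

\begin{lem}\label{MP}
A supersolution which is nonnegative at $t=0$ is nonnegative on $[0,T)\times\Sn$.
\end{lem}

\begin{proof}
Let $T'<T$ and choose a constant $\beta>\sum_ia_i\kappa_i^2-f_\nu$ on $[0,T']\times\Sn$. Suppose that $e^{-\beta t}z$ has a negative minimum on this set. It is attained at a positive time, and $e^{-\beta t}\tilde z$ has a local minimum at the same point. There $\partial_t\tilde z\le\beta\tilde z$ and $\nabla^2\tilde z\ge0$. Hence $L\tilde z\le(\beta-\sum_ia_i\kappa_i^2+f_\nu)\tilde z<0$, a contradiction.
\end{proof}

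\begin{proof}[Proof of Proposition \ref{P1}]
Since $Ls=0$, Lemma \ref{MP} shows that $(1-k)s$ remains nonnegative. Hence $Lu\ge\delta$ by Lemma \ref{Lsu} and Proposition \ref{P0}. As $\lambda u\le\delta$, we also have
$$L(e^{-\lambda t}u)=e^{-\lambda t}(Lu-\lambda u)\ge0 .$$
Thus $\Lambda e^{-\lambda t}u\pm s$ and $s+\mu u$ are supersolutions. They are nonnegative at $t=0$, hence for all $t$. This gives the second inequality in \eqref{decay}, and also
$$s+k\Phi=(k+1)s+kf\ge-(k+1)\mu R_2+k\min_Af=0 .\qedhere$$
\end{proof}

\section{Curvature estimates and proof of the main results}

The same barrier controls the curvature. Set
$$B=\max_A|D^2f|,\qquad N=\max\Bigl(\frac B\delta,\ \max_{t=0}\frac{\km}u\Bigr).$$

\begin{prop}\label{P2}
If \eqref{H} holds, then $\km\le Nu$ on $[0,T)\times\Sn$.
\end{prop}

\begin{proof}
By Lemma \ref{MP} it suffices to show that $Nu-\km$ is a supersolution. Fix $(t_0,x_0)$ and order the principal directions so that $\kappa_1=\km$ there. Extend $e_1$ to a local vector field $\xi$, independent of $t$, by parallel transport along the geodesics of $g(t_0)$ issuing from $x_0$. The function $w=h(\xi,\xi)/g(\xi,\xi)$ is smooth and $w\le\km$. At $(t_0,x_0)$,
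$$w=\kappa_1,\qquad\nabla_{ii}w=\nabla_{ii}h_{11},\qquad\partial_tw=\partial_th_{11}-\kappa_1\partial_tg_{11}=\partial_th_1^1 .$$
We compute at this point. By \eqref{var},
$$\partial_tw=-\nabla_{11}\Phi+\nabla_{11}f-s\kappa_1^2,\qquad\text{where}\quad\nabla_{11}f=D^2f(e_1,e_1)-f_\nu w .$$
The convexity of $\Phi$, followed by \eqref{simons} and \eqref{euler}, gives
$$-\nabla_{11}\Phi\le\sum_ia_i\nabla_{11}h_{ii}=\sum_ia_i(\nabla_{ii}w+\kappa_i^2w)-k\Phi\kappa_1^2 .$$
Inserting these relations in \eqref{L} and using Proposition \ref{P1}, we obtain
$$Lw\le D^2f(e_1,e_1)-(s+k\Phi)\kappa_1^2\le B .$$
So $Nu-w$ touches $Nu-\km$ from above at $(t_0,x_0)$, and $L(Nu-w)\ge N\delta-B\ge0$ there.
\end{proof}

No further use of the maximum principle is needed.

\begin{prop}\label{P3}
If \eqref{H} holds, then $T=+\infty$, the vector $\kappa$ stays in a compact set $K\subset\Gamma$, and for every $m$ there is a constant $C_m$ such that
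\begin{equation}\label{higher}
\|\rho(t,\cdot)\|_{C^m}\le C_m,\qquad\|\partial_t\rho(t,\cdot)\|_{C^m}\le C_me^{-\lambda t/2}\qquad\text{for all }t\ge0 .
\end{equation}
\end{prop}

\begin{proof}
Define $c>0$ by $c^{-k}=\Lambda R_2+\max_Af$. Then $1/F=s+f\le c^{-k}$ by \eqref{decay}. On the other hand $\km>0$ by \eqref{trace}, and $F(\kappa)\le F(\km,\dots,\km)=\km^k$. With Proposition \ref{P2} this gives
\begin{equation}\label{chain}
c\le F(\kappa)^{1/k}\le\km\le Nu\le NR_2 .
\end{equation}
Thus $\kappa$ lies in the closed set $K=\{\kappa\in\overline\Gamma: F(\kappa)\ge c^k,\ \km\le NR_2\}$. This set is bounded by \eqref{trace}, and it is contained in $\Gamma$ because $F$ vanishes on $\partial\Gamma$. Moreover \eqref{chain} gives $u\ge c/N$, and hence
$$|\bn\rho|\le W=\rho^2/u\le NR_2^2/c .$$
By \eqref{graph}, the jets with $R_1\le\rho\le R_2$, $W\le NR_2^2/c$ and $\kappa\in K$ form a compact subset of $\mathcal U$. Theorem \ref{classical} now yields $T=+\infty$ and the first bound in \eqref{higher}.

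It follows from \eqref{scalar} that $\partial_t\rho$ is bounded in every $C^m$, and from \eqref{decay} that $|\partial_t\rho|=\rho|s|/u\le R_2\Lambda e^{-\lambda t}$. The second bound in \eqref{higher} follows from the interpolation inequality $\|v\|_{C^m}^2\le c_m\|v\|_{C^0}\|v\|_{C^{2m}}$ on $\Sn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} and Theorem \ref{T2}]
In both cases \eqref{H} holds. So the solution is global by Proposition \ref{P3}, and it is unique by Section 2. It remains to pass from $\rho$ to $X=\rho(t,\varphi)\varphi$. Below, $C_m$ may change from line to line. It is independent of $t$, so it depends only on $m$ and on the data, which determine the solution.

By \eqref{higher}, the vector field in \eqref{ode} satisfies $\|Z(t,\cdot)\|_{C^m}\le C_me^{-\lambda t/2}$. Regard $\varphi$ as a map into $\R^{n+1}$, and extend $Z$ to be homogeneous of degree $0$. Let $m\ge1$, and suppose that the space derivatives of $\varphi$ of order less than $m$ are bounded uniformly in $t$. Differentiating \eqref{ode} $m$ times gives
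$$|\partial_t\bn^m\varphi|\le C_me^{-\lambda t/2}\bigl(1+|\bn^m\varphi|\bigr),$$
so $\bn^m\varphi$ is bounded as well, by Gronwall's lemma. By induction $\varphi(t,\cdot)$ is bounded in every $C^m$. The chain rule and \eqref{higher} then give
$$\|\partial_t\rho\|_{C^m}+\|\partial_t\varphi\|_{C^m}+\|\partial_tX\|_{C^m}\le C_me^{-\lambda t/2}.$$
Integrating in time, we see that $\rho$, $\varphi$ and $X$ converge smoothly to limits $\rho_\infty\ge R_1$, $\varphi_\infty$ and $X_\infty=\rho_\infty(\varphi_\infty)\varphi_\infty$, and that \eqref{rate} holds with $\lambda_m=\lambda/2$.

The Jacobian of $\varphi(t,\cdot)$ equals $\exp\int_0^t(\operatorname{div}Z)(\tau,\varphi(\tau,\cdot))\,d\tau$, which is bounded away from $0$. So $\varphi_\infty$ is a local diffeomorphism of $\Sn$, hence a covering, and hence a diffeomorphism since $n\ge2$. Therefore $X_\infty$ is a starshaped embedding. Its principal curvatures lie in $K\subset\Gamma$, and it solves \eqref{stat} because $s\to0$.
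\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The pair $(F^{1/k},f^{1/k})$ satisfies \eqref{mon}--\eqref{fbar} with degree $1$ and defines the same equation \eqref{stat}. Existence thus follows from Theorem \ref{T1} and Remark \ref{sphere}.

For uniqueness we use the standard dilation argument, as in \cite{FR}. Let $\rho_1,\rho_2$ be the radial functions of two solutions, and let $\theta=\max(\rho_1/\rho_2)$ be attained at $y$. At $y$, the functions $\rho_1$ and $\theta\rho_2$ agree to first order and $\bn^2\rho_1\le\bn^2(\theta\rho_2)$. Put $Y=\rho_2(y)y$. By \eqref{graph} and the monotonicity and homogeneity of $\Phi$, we have at $y$
$$f(\theta Y)=\Phi[\rho_1]\le\Phi[\theta\rho_2]=\theta^k\Phi[\rho_2]=\theta^kf(Y),$$
where $\Phi[\rho]$ denotes the value of $\Phi$ on the graph of $\rho$. By \eqref{fmon} this forces $\theta\le1$, that is, $\rho_1\le\rho_2$. Exchanging the two solutions gives $\rho_1=\rho_2$.
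\end{proof}

\end{document}
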